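\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\FF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Dense single-valuedness of maximally monotone operators on weak Asplund spaces}
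\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A basic question of Monotone Operator Theory is which properties of subdifferentials pass to all maximally monotone operators. On a weak Asplund space, the subdifferential of a continuous convex function is generically single-valued by definition. For other monotone operators, the existing single-valuedness theorems assume more about the space.

We prove that on every weak Asplund space, every maximally monotone operator is single-valued on a set that is nonmeagre in each nonempty open subset of the interior of its domain. More generally, the dual of every weak Asplund space is weakly Stegall in its weak$^*$ topology. No additional set-theoretic axiom is used. It follows that continuous convex functions on closed subspaces of weak Asplund spaces are G\^ateaux differentiable on everywhere nonmeagre sets. It also follows that, whenever the fragmenting game on the dual ball is determined, a Banach space is weak Asplund if and only if that ball is weak$^*$ fragmentable.
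\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$ and pairing $\scal{\cdot}{\cdot}$. We write $B_X$ and $U_X$ for its closed and open unit balls. The dual always carries the weak$^*$ topology. An operator $A\colon X\To X^*$, with domain $\dom A:=\{x\mid Ax\neq\varnothing\}$, is \emph{monotone} if
\[
\scal{x-y}{x^*-y^*}\geq0\qquad\text{whenever }x^*\in Ax\text{ and }y^*\in Ay,
\]
and \emph{maximally monotone} if, in addition, no monotone operator has a strictly larger graph. The subdifferential of a convex function $f$ is denoted by $\partial f$.

A subset $S$ of a topological space $Z$ is \emph{everywhere nonmeagre} if $S\cap U$ is nonmeagre for every nonempty open $U\subseteq Z$. Such a set is dense. A property holds \emph{generically} if it holds on a residual set. The space $X$ is \emph{weak Asplund} if every continuous convex function on a nonempty open convex subset of $X$ is generically G\^ateaux differentiable. Asking for Fr\'echet differentiability instead gives the \emph{Asplund spaces}. Asking only for a dense set of points of G\^ateaux differentiability gives the \emph{G\^ateaux differentiability spaces}. See \cite{Asp,LP} and the books \cite{Fab,Ph}.

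A mapping $\Phi\colon Z\To X^*$ is \emph{usco} if it is upper semicontinuous with nonempty compact values, and a \emph{minimal usco} if its graph contains the graph of no other usco on $Z$. One calls $X^*$ \emph{Stegall} if every minimal usco from a Baire space into $X^*$ is generically single-valued \cite{St}. One calls $X^*$ \emph{weakly Stegall} if every minimal usco from a nonempty complete metric space into $X^*$ is single-valued at some point. The latter notion is due to Kalenda; see \cite{MS1,MS2}.

Subdifferentials are the model examples of maximally monotone operators, and much of the theory in general Banach spaces asks how far this model can be trusted. One test is the sum rule. Yao \cite{Yao} proved that $\partial f+B$ is maximally monotone when $f$ is proper, lower semicontinuous and convex, $B$ is maximally monotone, and $\dom\partial f\cap\inte\dom B\ne\varnothing$. Yang \cite{Yang} has since shown that $\partial f$ cannot be replaced here by an arbitrary maximally monotone operator; see also Bo\c t \cite{Bot}.

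A second classical test is single-valuedness. For Fr\'echet differentiability, subdifferentials do govern all monotone operators.

\begin{theorem}[Kenderov]
\emph{(See \cite{Ken77} or \cite{Ph}.)} Let $X$ be an Asplund space and let $A\colon X\To X^*$ be maximally monotone. Then $A$ is generically single-valued and norm-to-norm upper semicontinuous on $\inte\dom A$.
\end{theorem}

For G\^ateaux differentiability, single-valuedness has been proved one class of spaces at a time: separable spaces \cite{Zar}, spaces with a strictly convex dual norm \cite{Ken74}, subspaces of Asplund generated spaces \cite{CK}, spaces with a G\^ateaux smooth norm \cite{PPN}, and spaces with a fragmentable or Stegall dual \cite{Rib,St}. In each case an extra hypothesis yields both the weak Asplund property and the result for monotone operators. This leaves the following question.
\begin{quote}
Let $X$ be weak Asplund, and let $A\colon X\To X^*$ be maximally monotone with $\inte\dom A\neq\varnothing$. Must $A$ be single-valued on a dense subset of $\inte\dom A$, or even at one point?
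\end{quote}

Theorem~\ref{t:main} answers this affirmatively. It rests on a converse to Stegall's sufficient condition, namely the second implication in
\[
X^*\text{ Stegall}\quad\Longrightarrow\quad X\text{ weak Asplund}\quad\Longrightarrow\quad X^*\text{ weakly Stegall}.
\]
Kalenda \cite{Kal} showed, under additional set-theoretic assumptions, that the first implication cannot be reversed. The example of Moors and Somasundaram \cite{MS2} shows that the second cannot be reversed. The set of single-valuedness that we obtain is everywhere nonmeagre, hence residual whenever it has the Baire property. We do not claim that it is always residual.

The theorem also bears on the problem of describing the weak Asplund spaces, which Phelps \cite{Ph78} singled out as central. Earlier necessary conditions include weak$^*$ sequential compactness of the dual ball and, for $X=C(K)$, the condition of \v Coban and Kenderov that $K$ have a dense completely metrizable subspace; see \cite[Chapter~2]{Fab}. Corollary~\ref{c:game} places the weak Asplund property between two conditions on a single game, and these coincide when the game is determined.

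Finally, Corollary~\ref{c:sub} carries our conclusions over to closed subspaces and to certain products. Two preprints of Shang address related stability questions. In \cite{Sh1} it is stated that $X\times\RR$ is weak Asplund whenever $X$ is. In \cite{Sh2} it is stated that closed subspaces of G\^ateaux differentiability spaces, and hence of weak Asplund spaces, are G\^ateaux differentiability spaces. We use neither statement, and our conclusion for subspaces of weak Asplund spaces is stronger than density.

Section~\ref{s:aux} reformulates the weakly Stegall property in terms of trees of slices. Section~\ref{s:main} contains the main construction, the theorem and its consequences.

\section{Auxiliary Results}\label{s:aux}

For a nonempty bounded set $F\subseteq X^*$ and $h\in X$, put
\[
\sigma_F(h):=\sup_{x^*\in F}\scal{h}{x^*},\qquad w_F(h):=\sigma_F(h)+\sigma_F(-h).
\]
The seminorm $w_F$ is the \emph{width} of $F$. A \emph{slice} of $F$ is a nonempty set of the form $\{x^*\in F\mid\scal{h}{x^*}>c\}$, where $h\in X$ and $c\in\RR$.

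A mapping $\Phi\colon Z\To X^*$ with nonempty values is \emph{hyperplane minimal} (see \cite{MG}) if, whenever $U\subseteq Z$ is open and $\Phi(U)$ meets $H=\{x^*\mid\scal{h}{x^*}>c\}$, there is a nonempty open $U'\subseteq U$ with $\Phi(U')\subseteq H$.

\begin{fact}\label{f:basic}
\emph{(See \cite{Ph}.)} A monotone operator $A\colon X\To X^*$ is locally bounded on $\inte\dom A$. If it is maximally monotone, then it is usco there. If $f$ is continuous and convex on an open convex set, then $\partial f$ is a monotone usco on that set, and $\partial f(x)$ is a singleton exactly when $f$ is G\^ateaux differentiable at $x$.
\end{fact}

\begin{fact}\label{f:usco}
\emph{(See \cite[Section~3.1]{Fab}.)} Every usco $Z\To X^*$ contains a minimal usco, and every minimal usco is hyperplane minimal.
\end{fact}

In the \emph{fragmenting game} on $B_{X^*}$, players $\Sigma$ and $\Omega$ choose nonempty sets
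\[
B_{X^*}\supseteq P_0\supseteq Q_0\supseteq P_1\supseteq Q_1\supseteq\cdots.
\]
Player $\Sigma$ chooses the $P_k$, and player $\Omega$ chooses $Q_k$ relatively open in $P_k$. Player $\Omega$ wins if $\bigcap_kP_k$ has at most one point. The ball is \emph{fragmentable} if it admits a metric in which each nonempty subset has nonempty relatively weak$^*$ open subsets of arbitrarily small diameter. The next fact is used only in Corollary~\ref{c:game}.

\begin{fact}[Kenderov--Moors, Ribarska, Stegall]\label{f:frag}
\emph{(See \cite{KM,Rib,St} and \cite[Chapters~3 and~5]{Fab}.)} The ball $B_{X^*}$ is fragmentable if and only if $\Omega$ has a winning strategy. In that case every closed subspace of $X$ is weak Asplund, and every maximally monotone $A\colon X\To X^*$ is generically single-valued on $\inte\dom A$.
\end{fact}

The following observation is well known.

\begin{lemma}\label{l:mono}
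A monotone operator $A\colon X\To X^*$ is hyperplane minimal on $\inte\dom A$.
\end{lemma}

\begin{proof}
Let $U\subseteq\dom A$ be open, $x\in U$, $x^*\in Ax$ and $\scal{h}{x^*}>c$. Take $\tau>0$ with $x_1:=x+\tau h\in U$. By Fact~\ref{f:basic}, $A$ is bounded by some $M$ near $x_1$. For $y$ near $x_1$ and $y^*\in Ay$, monotonicity gives
\[
\tau\scal{h}{y^*-x^*}\geq-\|y-x_1\|\,(M+\|x^*\|).
\]
Hence $\scal{h}{y^*}>c$ when $y$ is close enough to $x_1$.
\end{proof}

Our trees are rooted and have height $\omega$; a node may have any number of children. A \emph{branch} is a sequence $(t_k)_{k\geq0}$ in which $t_0$ is the root and $t_{k+1}$ is a child of $t_k$.

\begin{definition}
A \emph{slicing tree} in $X^*$ is a family $(F_t)$ of nonempty bounded subsets of $X^*$, indexed by the nodes of a tree, such that $F_s\subseteq F_t$ for each child $s$ of $t$, and every slice of $F_t$ contains $F_s$ for some child $s$ of $t$. A branch $(t_k)$ is \emph{shrinking} if $w_{F_{t_k}}(h)\to0$ for every $h\in X$.
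\end{definition}

Given a slicing tree, we write $\sigma_t:=\sigma_{F_t}$ and let $C_t$ be the weak$^*$ closed convex hull of $F_t$. The branches form a complete metric space, in which two branches that first differ at level $k$ are at distance $2^{-k}$. The set $[t]$ of branches through a node $t$ is nonempty, and these sets form a base.

\begin{lemma}\label{l:branch}
Let $Z$ be the space of branches of a slicing tree in $X^*$. There is a minimal usco $\Psi\colon Z\To X^*$ such that every branch at which $\Psi$ is single-valued is shrinking.
\end{lemma}

\begin{proof}
For $z=(t_k)$ put $\Phi(z):=\bigcap_kC_{t_k}$. By compactness, an open set containing $\Phi(z)$ contains some $C_{t_k}$, and hence contains $\Phi([t_k])$. So $\Phi$ is usco. Let $\Psi$ be a minimal usco contained in $\Phi$.

Suppose that $\Psi(z)=\{q\}$. Let $h\in X$ and $c>\scal{h}{q}$. For large $k$ we have $\scal{h}{\cdot}<c$ on $\Psi([t_k])$. If $\sigma_{t_k}(h)>c$ for such a $k$, then some child $s$ of $t_k$ satisfies $\scal{h}{\cdot}\geq c$ on $C_s$. This is impossible because $\varnothing\neq\Psi([s])\subseteq C_s$. Thus $\limsup_k\sigma_{t_k}(h)\leq\scal{h}{q}$. Adding the same inequality for $-h$ shows that $z$ is shrinking.
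\end{proof}

The next two lemmas are variants of known facts about weakly Stegall spaces (compare \cite{MS1,MS2}). We prove them in the form that we need.

\begin{lemma}\label{l:equiv}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Every slicing tree in $X^*$ has a shrinking branch.
\item[\rm(ii)] Every hyperplane minimal mapping from a complete metric space into $X^*$ is single-valued on an everywhere nonmeagre set.
\item[\rm(iii)] $X^*$ is weakly Stegall.
\end{enumerate}
\end{lemma}

\begin{proof}
Fact~\ref{f:usco} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{l:branch} gives (iii)$\Rightarrow$(i).

Assume (i). Let $\Phi\colon Z\To X^*$ be hyperplane minimal, with $Z$ complete, and let $S$ be the set where $\Phi$ is single-valued. Suppose that $S\cap U$ is meagre for some nonempty open $U$. By Baire's theorem there are $m>0$ and a nonempty open $U_0\subseteq U$ in which $\{z\mid\Phi(z)\cap mB_{X^*}\neq\varnothing\}$ is dense. Hyperplane minimality then forces $\Phi(U_0)\subseteq mB_{X^*}$. Choose dense open subsets $O_1,O_2,\dots$ of $U_0$ whose intersection misses $S$.

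Take as nodes the sequences $(U_0,\dots,U_k)$ of nonempty open sets with
\[
\overline{U_j}\subseteq U_{j-1}\cap O_j,\qquad\diam U_j\leq1/j\qquad(1\leq j\leq k),
\]
and attach $\Phi(U_k)$ to such a node. By hyperplane minimality this is a slicing tree. Along a shrinking branch, the sets $U_k$ have a common point $z\in\bigcap_kO_k$, and $\Phi(z)$ has width zero in every direction. Thus $z\in S$, a contradiction.
\end{proof}

\begin{lemma}\label{l:perm}
Suppose that $X^*$ is weakly Stegall. Then $Y^*$ is weakly Stegall for each of the following Banach spaces $Y$:
\begin{enumerate}
\item[\rm(i)] a closed subspace of $X$;
\item[\rm(ii)] a space for which some bounded linear $L\colon X\to Y$ has dense range;
\item[\rm(iii)] a product $X\times V$, where $V^*$ is Stegall.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F_t)$ be a slicing tree in $Y^*$. By Lemma~\ref{l:equiv}, it suffices to find a shrinking branch.

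(i): Let $R\colon X^*\to Y^*$ be restriction. A \emph{lift} of $t$ is a set that is minimal among the compact convex sets $K\subseteq X^*$ with $R(K)=C_t$. By Zorn's lemma and compactness, every compact convex set with image $C_t$ contains a lift. By the Hahn--Banach theorem, the root has a lift $K_0$.

Let $K$ be a lift of $t$ and let $S$ be a slice of $K$. By minimality, $R(K\setminus S)$ is a proper, possibly empty, compact convex subset of $C_t$. So there are $y\in Y$ and $c<\sigma_t(y)$ with $\scal{y}{\cdot}<c$ on $R(K\setminus S)$. Some child $s$ of $t$ satisfies $\scal{y}{\cdot}\geq c$ on $C_s$. Then $K\cap R^{-1}(C_s)$ lies in $S$ and has image $C_s$. Hence $S$ contains a lift of $s$.

Consider the sequences $((t_0,K_0),\dots,(t_k,K_k))$ in which $t_0$ is the root, $t_{j+1}$ is a child of $t_j$, and $K_{j+1}\subseteq K_j$ is a lift of $t_{j+1}$. With $K_k$ attached to such a sequence, they form a slicing tree in $X^*$. A shrinking branch of it gives a shrinking branch of $(F_t)$.

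(ii): The sets $L^*F_t$ form a slicing tree in $X^*$. Along a shrinking branch of that tree, $w_{F_{t_k}}\to0$ pointwise on $L(X)$. The widths are uniformly Lipschitz, so the same holds on $Y$.

(iii): The projections of the $F_t$ to $X^*$ and to $V^*$ are slicing trees with the same space of branches. Lemma~\ref{l:branch} gives a minimal usco for each. The first is single-valued on a nonmeagre set by Lemma~\ref{l:equiv}, and the second on a residual set. Some branch is therefore shrinking for both projections, and hence for $(F_t)$.
\end{proof}

We also need an almost dense family of vectors carrying a triangular system of functionals.

\begin{lemma}\label{l:net}
Let $X$ be infinite-dimensional, of density character $\kappa$, and let $0<\delta<1$. There is a family $(y_\alpha,y_\alpha^*)_{\alpha<\kappa}$ in $B_X\times B_{X^*}$ such that every point of $B_X$ is within $3\delta$ of some $y_\alpha$, and
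\[
\scal{y_\alpha}{y_\alpha^*}\geq\delta/2,\qquad\scal{y_\alpha}{y_\beta^*}=0\quad\text{whenever }\alpha<\beta.
\]
\end{lemma}

\begin{proof}
Let $(x_\alpha)_{\alpha<\kappa}$ be dense in $B_X$. At stage $\alpha$, consider the closed span of $x_\alpha$ and the earlier vectors $y_\beta$. It is finite-dimensional or has density character less than $\kappa$, so it is proper. Choose $y_\alpha^*$ of norm one vanishing on it, and $u_\alpha\in B_X$ with $\scal{u_\alpha}{y_\alpha^*}\geq1/2$. Put $y_\alpha:=(1-\delta)x_\alpha+\delta u_\alpha$. Then $\|y_\alpha-x_\alpha\|\leq2\delta$, and all the assertions follow.
\end{proof}

\section{Our main result}\label{s:main}

We shall encode part of a slicing tree in one convex function, in such a way that suitable points $x$ select branches. Differentiability at $x$ controls only those parts of the selected sets on which $\scal{x}{\cdot}$ is nearly maximal. We must therefore make the whole of each selected set thin in the direction $x$, although $x$ is not known in advance. For this we allow two kinds of moves. Moves of type $0$ make the current set thin, and moves of type $1$ advance along the tree.

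A \emph{system} on $X$ consists of a set of \emph{states} with an initial state $\nu_0$, a nonempty set $D_\nu\subseteq B_{X^*}$ for each state $\nu$, and sets of states $\Succ_{n,i}(\nu)$ for $n\geq0$ and $i\in\{0,1\}$. We write $p_\nu:=\sigma_{D_\nu}$ and $w_\nu:=w_{D_\nu}$. A \emph{run} is a sequence $(\nu_n,i_n)_{n\geq0}$ that starts at the initial state and satisfies $\nu_{n+1}\in\Succ_{n,i_n}(\nu_n)$ for all $n$.

The next proposition carries the proof. The transfinite selection in its first step is in the spirit of Partington's renorming with property $\beta$ \cite{Par}, and its last estimate is a form of \v Smulyan's criterion.

\begin{proposition}\label{p:key}
Let $X$ be an infinite-dimensional weak Asplund space. Suppose that a system on $X$ has the following two properties.
\begin{enumerate}
\item[\rm(H1)] For all $\nu,n,i$, all $y\in B_X$ and all $\gamma>0$, there is $\mu\in\Succ_{n,i}(\nu)$ with
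\[
p_\mu\leq p_\nu+\gamma\ \text{ on }B_X\qquad\text{and}\qquad-p_\mu(-y)\geq p_\nu(y)-\gamma.
\]
\item[\rm(H2)] If a run has $i_n=0$ for all large $n$, then $w_{\nu_n}(h)\to0$ for every $h\in X$.
\end{enumerate}
Then there are a run and integers $n_1<n_2<\cdots$ such that $i_{n_k}=1$ for all $k$, and $w_{\nu_{n_k+1}}(h)\to0$ for every $h\in X$.
\end{proposition}

\begin{proof}
Fix $e\in X$ and $e^*\in X^*$ with $\|e\|=\|e^*\|=\scal{e}{e^*}=1$. Put
\[
\eta_0:=\frac18,\qquad\delta_n:=\frac{\eta_n^3}{32},\qquad\eta_{n+1}:=\frac{\eta_n\delta_n^2}{200}.
\]
Both sequences at least halve at each step, so
\begin{equation}\label{e:sums}
\sum_{n\geq0}(2\eta_n+\delta_n)\leq1\qquad\text{and}\qquad14\sum_{k\geq n}\delta_k\leq\eta_n.
\end{equation}
For $j\in J_n:=\{j\in\ZZ\mid|j|\eta_n\leq1\}$ define
\[
\ell_{n,j}(x):=\eta_n\Big(\scal{x}{e^*}^2-\big(\scal{x}{e^*}-j\eta_n\big)^2\Big),\qquad\ell_n:=\max_{j\in J_n}\ell_{n,j}.
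\]
Each $\ell_{n,j}$ is affine and $2\eta_n$-Lipschitz, and $0\leq\ell_n\leq\eta_n$ on $B_X$.

\medskip\noindent
\emph{Step 1: Construction of a convex function.}

We define nonempty indexed families $\FF_0,\FF_1,\dots$, whose members we call \emph{pieces}. A piece of $\FF_n$ is a function $\psi=a+p_\nu$, given together with its state $\nu$ and its affine part $a$. The Lipschitz constant of $a$ will be at most $\sum_{k<n}(2\eta_k+\delta_k)$, so every piece is convex and $2$-Lipschitz. We put
\[
w_\psi:=w_\nu,\qquad\psi^\flat(y):=a(y)-p_\nu(-y)\leq\psi(y).
\]
By sublinearity of $p_\nu$,
\begin{equation}\label{e:flat}
\psi\big((1-\lambda)x+\lambda y\big)\geq(1-\lambda)\psi(x)+\lambda\psi^\flat(y)\qquad(0\leq\lambda\leq1).
\end{equation}
Let $f_n$ be the supremum of $\FF_n$ on $B_X$. It will be finite by \eqref{e:close} below, and thus convex and $2$-Lipschitz.

The family $\FF_0$ has the single piece $p_{\nu_0}$. Suppose that $\FF_n$ has been defined. Write $\delta:=\delta_n$ and $\tilde f:=f_n+\ell_n$. By \eqref{e:sums}, $\tilde f$ is also $2$-Lipschitz. Take $(y_\alpha,y^*_\alpha)_{\alpha<\kappa}$ from Lemma~\ref{l:net}. For each $\alpha$, choose a piece $\chi=a+p_\nu$ of $\FF_n$ and $j\in J_n$ with
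\[
\chi(y_\alpha)+\ell_{n,j}(y_\alpha)\geq\tilde f(y_\alpha)-\delta^2/16.
\]
Let $i\in\{0,1\}$ be the parity of $j$. Apply (H1) with $y=y_\alpha$ and $\gamma=\delta^2/16$ to obtain $\mu\in\Succ_{n,i}(\nu)$, and set
\[
\psi_\alpha:=(a+\ell_{n,j}+\delta y_\alpha^*)+p_\mu.
\]
We call $\chi$ the \emph{parent}, $j$ the \emph{index} and $i$ the \emph{type} of $\psi_\alpha$. By construction,
\begin{align}
\psi_\alpha&\leq\chi+\ell_{n,j}+\delta y_\alpha^*+\delta^2/16\quad\text{on }B_X,\label{e:up}\\
\psi_\alpha^\flat(y_\alpha)&\geq\tilde f(y_\alpha)+3\delta^2/8,\label{e:low}\\
w_{\psi_\alpha}&\leq w_\chi+\delta\quad\text{on }B_X.\label{e:width}
\end{align}

By transfinite recursion, \emph{keep} $\alpha$ if and only if $\psi_\beta(y_\alpha)<\tilde f(y_\alpha)$ for every kept $\beta<\alpha$. Let $\FF_{n+1}$ consist of the $\psi_\alpha$ with $\alpha$ kept.

If $\alpha\neq\beta$ are both kept, then $\psi_\beta(y_\alpha)\leq\tilde f(y_\alpha)+\delta^2/16$. For $\beta<\alpha$ this follows from the rule. For $\beta>\alpha$ it follows from \eqref{e:up}, since $\scal{y_\alpha}{y_\beta^*}=0$. Together with \eqref{e:low}, this gives
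\begin{equation}\label{e:sep}
\psi_\alpha^\flat(y_\alpha)\geq\psi_\beta(y_\alpha)+\delta_n^2/4\qquad(\alpha\neq\beta\text{ both kept}).
\end{equation}

For every $\alpha<\kappa$ we have $f_{n+1}(y_\alpha)\geq\tilde f(y_\alpha)$: use \eqref{e:low} if $\alpha$ is kept, and the rule if it is not. Each point of $B_X$ is within $3\delta$ of some $y_\alpha$. The Lipschitz bounds and \eqref{e:up} therefore yield
\begin{equation}\label{e:close}
f_n+\ell_n-12\delta_n\leq f_{n+1}\leq f_n+\ell_n+2\delta_n\quad\text{on }B_X.
\end{equation}
This completes the recursion. By \eqref{e:sums} and \eqref{e:close}, the functions $f_n$ converge uniformly on $B_X$ to a convex Lipschitz function $g$.

\medskip\noindent
\emph{Step 2: Pieces that lead at a common point lie on one line of descent.}

For $\psi\in\FF_n$ put $d_\psi:=f_n-\psi\geq0$. If $\psi\in\FF_{n+1}$ has parent $\chi$ and index $j$, then \eqref{e:up} and \eqref{e:close} give
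\begin{equation}\label{e:defect}
d_\chi+(\ell_n-\ell_{n,j})\leq d_\psi+14\delta_n\quad\text{on }B_X.
\end{equation}
Both terms on the left are nonnegative.

Say that $\psi\in\FF_n$ \emph{leads at} $x\in B_X$ if $\psi(x)>\psi'(x)+\eta_n$ for every other piece $\psi'$ of $\FF_n$. In that case $d_\psi(x)=0$, while $d_{\psi'}(x)>\eta_n$ for all the other pieces.

Suppose that $m<n$, and that $\chi\in\FF_m$ and $\psi\in\FF_n$ both lead at $x$. Let $\chi'$ be the ancestor of $\psi$ in $\FF_m$. Iterating \eqref{e:defect} and using \eqref{e:sums}, we get $d_{\chi'}(x)\leq\eta_m$. Hence $\chi'=\chi$, that is, $\chi$ is an ancestor of $\psi$.

\medskip\noindent
\emph{Step 3: The type of the next leading piece can be prescribed.}

An \emph{$n$-ball} is a closed ball of radius $4\eta_n$ contained in $U_X$. We claim:
\begin{quote}
For each $i\in\{0,1\}$, every $n$-ball contains an $(n+1)$-ball throughout which one piece of $\FF_{n+1}$, of type $i$, leads.
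\end{quote}

Let $x$ be the centre of the $n$-ball, and write $\eta:=\eta_n$, $\delta:=\delta_n$. Choose an integer $j$ of parity $i$ with $|j\eta-\scal{x}{e^*}|\leq\eta$, and put
\[
u:=x+\big(j\eta-\scal{x}{e^*}\big)e.
\]
Then $\|u-x\|\leq\eta$ and $\scal{u}{e^*}=j\eta$. In particular $u\in U_X$ and $j\in J_n$. Choose $\psi_\alpha\in\FF_{n+1}$ with $d_{\psi_\alpha}(u)\leq\eta\delta^2/8$, and let $j'$ be its index. By \eqref{e:defect},
\[
\eta^3(j-j')^2=\ell_n(u)-\ell_{n,j'}(u)\leq15\delta<\eta^3.
\]
So $j'=j$, and $\psi_\alpha$ has type $i$.

Put $v:=(1-\eta)u+\eta y_\alpha$, so that $\|v-x\|\leq3\eta$. Let $\psi_\beta$ be any other piece of $\FF_{n+1}$. By \eqref{e:flat}, \eqref{e:sep} and the convexity of $\psi_\beta$,
\begin{align*}
\psi_\alpha(v)&\geq(1-\eta)\psi_\alpha(u)+\eta\psi_\alpha^\flat(y_\alpha)\\
&\geq(1-\eta)\big(\psi_\beta(u)-\eta\delta^2/8\big)+\eta\big(\psi_\beta(y_\alpha)+\delta^2/4\big)\\
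&\geq\psi_\beta(v)+\eta\delta^2/8=\psi_\beta(v)+25\eta_{n+1}.
\end{align*}
Since $\psi_\alpha-\psi_\beta$ is $4$-Lipschitz, it is at least $9\eta_{n+1}$ on $v+4\eta_{n+1}B_X$. This ball lies in the given one because $4\eta_{n+1}\leq\eta$. The claim follows.

\medskip\noindent
\emph{Step 4: Choice of a point and a run.}

Since $X$ is weak Asplund, there are dense open subsets $G_1,G_2,\dots$ of $U_X$ such that $g$ is G\^ateaux differentiable at each point of their intersection. Starting from $V_1:=U_X$ and $n_0:=0$, we carry out the following for $k=1,2,\dots$.

Pick $x_k\in V_k\cap G_k$. Take $m>n_{k-1}$ so large that $E_m:=x_k+4\eta_mB_X$ lies in $V_k\cap G_k$. Apply Step~3 repeatedly with $i=0$. This gives nested $n$-balls $E_n\subseteq E_m$ and pieces $\varphi_n\in\FF_n$ of type $0$, for $n>m$, such that $\varphi_n$ leads throughout $E_n$. By Step~2, $\varphi_n$ is the parent of $\varphi_{n+1}$. These pieces, preceded by the ancestors of $\varphi_{m+1}$, determine a run whose types are eventually $0$. By (H2) there is $n_k>m$ with
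\[
w_{\varphi_{n_k}}(x_k)\leq1/k.
\]

Discard the pieces and balls beyond level $n_k$, and apply Step~3 to $E_{n_k}$ with $i=1$. We obtain an $(n_k+1)$-ball $H_k\subseteq E_{n_k}$ and a piece $\chi_k\in\FF_{n_k+1}$ of type $1$ that leads throughout $H_k$. Its parent is $\varphi_{n_k}$, by Step~2. Now $w_{\chi_k}$ is $2$-Lipschitz, $H_k\subseteq E_m$ and $n_k>m\geq k$. So \eqref{e:width} gives
\begin{equation}\label{e:thin}
w_{\chi_k}(x)\leq1/k+\delta_k+8\eta_k\qquad(x\in H_k).
\end{equation}
Put $V_{k+1}:=\inte H_k$ and continue.

The closed balls $H_k$ are nested and their radii tend to zero. Their common point $\bar x$ lies in $\bigcap_kG_k$. Every $\chi_k$ leads at $\bar x$, so by Step~2 the $\chi_k$ and their ancestors determine a single run. In this run $i_{n_k}=1$, and the state of $\chi_k$ is $\nu_{n_k+1}$.

It remains to estimate the widths. Let $h\in X$, and let $\tau>0$ be so small that $\bar x\pm\tau h\in U_X$. Write $p:=p_{\nu_{n_k+1}}$ and $f:=f_{n_k+1}$. We have $f\geq\chi_k$ on $B_X$, with equality at $\bar x$. Also $p(\bar x\pm\tau h)\geq\tau p(\pm h)-p(-\bar x)$. Hence
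\begin{align*}
f(\bar x+\tau h)+f(\bar x-\tau h)-2f(\bar x)&\geq p(\bar x+\tau h)+p(\bar x-\tau h)-2p(\bar x)\\
&\geq\tau w_{\chi_k}(h)-2w_{\chi_k}(\bar x).
\end{align*}
Letting $k\to\infty$ and using \eqref{e:thin}, we find
\[
\limsup_{k\to\infty}w_{\chi_k}(h)\leq\frac{g(\bar x+\tau h)+g(\bar x-\tau h)-2g(\bar x)}{\tau}.
\]
The right side tends to zero as $\tau\downarrow0$, because $g$ is G\^ateaux differentiable at $\bar x$.
\end{proof}

To obtain (H2) we shall use the weak Asplund property again, this time for the support function of every set in the tree.

\begin{theorem}[Main result]\label{t:main}
Let $X$ be a weak Asplund space.
\begin{enumerate}
\item[\rm(i)] Every slicing tree in $X^*$ has a shrinking branch. Equivalently, $X^*$ is weakly Stegall.
\item[\rm(ii)] Let $A\colon X\To X^*$ be monotone with $\inte\dom A\neq\varnothing$. Then
\[
S_A:=\{x\in\inte\dom A\mid Ax\text{ is a singleton}\}
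\]
is everywhere nonmeagre, and in particular dense, in $\inte\dom A$. If $A$ is maximally monotone, then it is norm-to-weak$^*$ continuous at each point of $S_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $(F_t)$ be a slicing tree with root $t_0$. After scaling, we may assume that $F_{t_0}\subseteq B_{X^*}$.

If $X$ is finite-dimensional, let $(h_k)_{k\geq1}$ list a basis, each vector appearing infinitely often. Given $t_{k-1}$, choose a child $t_k$ with $w_{F_{t_k}}(h_k)\leq1/k$, by passing into a thin slice. The resulting branch is shrinking. From now on $X$ is infinite-dimensional.

For each node $t$, choose dense open sets $G_{t,0}\supseteq G_{t,1}\supseteq\cdots$ in $X$ such that $\sigma_t$ is G\^ateaux differentiable at each point of their intersection. We define a system as follows. Its states are the pairs $(t,W)$, where $t$ is a node and $W\subseteq X$ is nonempty and open. The initial state is $(t_0,X)$, and
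\begin{align*}
D_{(t,W)}&:=\partial\sigma_t(W),\\
\Succ_{n,0}(t,W)&:=\big\{(t,W')\mid\overline{W'}\subseteq W\cap G_{t,n},\ \diam W'\leq1/(n+1)\big\},\\
\Succ_{n,1}(t,W)&:=\big\{(s,X)\mid s\text{ is a child of }t\big\}.
\end{align*}
Since $\partial\sigma_t(x)\subseteq\partial\sigma_t(0)=C_t$ for every $x$, we have $D_{(t,W)}\subseteq B_{X^*}$ and $p_{(t,X)}=\sigma_t$.

We verify (H1). Let $\nu=(t,W)$, $n\geq0$, $y\in B_X$ and $\gamma>0$. By Lemma~\ref{l:mono}, there is a nonempty open $W_1\subseteq W$ such that
\begin{equation}\label{e:W1}
\scal{y}{q}>p_\nu(y)-\gamma/2\qquad\text{for all }q\in\partial\sigma_t(W_1).
\end{equation}

\emph{Case 1}: $i=0$.

Let $W'$ be an open ball of diameter at most $1/(n+1)$ whose closure lies in $W_1\cap G_{t,n}$. Then $\mu:=(t,W')$ satisfies $p_\mu\leq p_\nu$, and \eqref{e:W1} gives the second inequality of (H1).

\emph{Case 2}: $i=1$.

Choose $x$ and $\rho>0$ with $x+\rho B_X\subseteq W_1$. Choose a child $s$ of $t$ such that
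\[
\scal{x}{q}>\sigma_t(x)-\rho\gamma/2\qquad\text{for all }q\in F_s.
\]
For $h\in B_X$, pick $q_h\in\partial\sigma_t(x+\rho h)$. Every $q\in F_s\subseteq F_t$ satisfies
\[
\rho\scal{h}{q}\leq\sigma_t(x+\rho h)-\sigma_t(x)+\rho\gamma/2\leq\rho\scal{h}{q_h}+\rho\gamma/2.
\]
Thus $\sigma_s(h)\leq\scal{h}{q_h}+\gamma/2$, where $q_h\in\partial\sigma_t(W_1)\subseteq D_\nu$. It follows that $\sigma_s\leq p_\nu+\gamma$ on $B_X$. Taking $h=-y$ and using \eqref{e:W1}, we also get $-\sigma_s(-y)\geq p_\nu(y)-\gamma$. So $\mu:=(s,X)$ is as required.

Next we verify (H2). If a run eventually has only type $0$, then its states are eventually of the form $(t,W_n)$, with $t$ fixed. The closures of the $W_n$ decrease and their diameters tend to zero. They have a common point $x$, which belongs to every $G_{t,n}$. By Fact~\ref{f:basic}, $\partial\sigma_t$ is single-valued and upper semicontinuous at $x$. Hence the width of $\partial\sigma_t(W_n)$ tends to zero in every direction.

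Now take the run given by Proposition~\ref{p:key}. Its node changes exactly at the moves of type $1$, and then passes to a child. There are infinitely many such moves, so the nodes visited form a branch. Each $\nu_{n_k+1}$ has the form $(s_k,X)$ with $s_k$ on this branch, and
\[
w_{F_{s_k}}(h)=w_{\nu_{n_k+1}}(h)\longrightarrow0\qquad(h\in X).
\]
Widths decrease along a branch, so the branch is shrinking. The equivalence in (i) is Lemma~\ref{l:equiv}.

(ii): The open set $\inte\dom A$ is completely metrizable, and $A$ is hyperplane minimal on it by Lemma~\ref{l:mono}. So (i) and Lemma~\ref{l:equiv} show that $S_A$ is everywhere nonmeagre. The assertion about continuity follows from Fact~\ref{f:basic}.
\end{proof}

\begin{remark}
Borwein and Yao \cite{BY} reconstruct a maximally monotone operator from the normal cone to its closed domain and its values on any dense subset of the interior of its domain. Among their examples they propose using the points of single-valuedness when the space is weak Asplund. Theorem~\ref{t:main} supplies the density that this choice requires.
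\end{remark}

\begin{corollary}[Generic single-valuedness]\label{c:BP}
Let $X$ be weak Asplund and let $A\colon X\To X^*$ be monotone. If $S_A$ has the Baire property, then it is residual in $\inte\dom A$.
\end{corollary}

\begin{proof}
Otherwise the complement of $S_A$ in $\inte\dom A$ is a nonmeagre set with the Baire property. It is then residual in some nonempty open subset of $\inte\dom A$, contrary to Theorem~\ref{t:main}(ii).
\end{proof}

Two everywhere nonmeagre sets can be disjoint. For monotone operators, taking sums rules this out.

\begin{corollary}[Several operators]
Let $X$ be weak Asplund, and let $A_1,\dots,A_m\colon X\To X^*$ be monotone operators whose domains all contain a nonempty open set $U$. Then they are simultaneously single-valued on an everywhere nonmeagre subset of $U$.
\end{corollary}

\begin{proof}
The operator $A_1+\dots+A_m$ is monotone. At a point of $U$, it is single-valued exactly when each summand is. Apply Theorem~\ref{t:main}(ii).
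\end{proof}

\begin{corollary}[Subspaces, images and products]\label{c:sub}
Let $X$ be weak Asplund, and let $V$ be a Banach space with Stegall dual; for example, $V$ may be Asplund, weakly compactly generated or $\{0\}$. Suppose that some bounded linear operator maps $X\times V$ onto a dense subspace of a Banach space $E$, and let $Y$ be a closed subspace of $E$.

Then $Y^*$ is weakly Stegall, and Theorem~\ref{t:main}(ii) holds for monotone operators on $Y$. Moreover, every continuous convex function on a nonempty open convex subset of $Y$ is G\^ateaux differentiable on an everywhere nonmeagre set.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}(i) and Lemma~\ref{l:perm}, the duals of $X\times V$, $E$ and $Y$ are weakly Stegall. The remaining assertions follow from Lemmas~\ref{l:mono} and~\ref{l:equiv} and Fact~\ref{f:basic}.
\end{proof}

The fragmenting game is \emph{determined} if one of the two players has a winning strategy.

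\begin{corollary}[The fragmenting game]\label{c:game}
If $X$ is weak Asplund, then $\Sigma$ has no winning strategy in the fragmenting game on $B_{X^*}$. Consequently, for any Banach space $X$ for which this game is determined, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is weak Asplund.
\item[\rm(ii)] Every closed subspace of $X$ is weak Asplund.
\item[\rm(iii)] Every maximally monotone $A\colon X\To X^*$ is generically single-valued on $\inte\dom A$.
\item[\rm(iv)] $B_{X^*}$ is fragmentable.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be weak Asplund and fix a strategy for $\Sigma$. Take as nodes the positions $(P_0,Q_0,\dots,P_k)$ in which $\Sigma$ has followed the strategy and each $Q_j$ is a slice of $P_j$. Attaching $P_k$ to such a position gives a slicing tree. By Theorem~\ref{t:main}(i) it has a shrinking branch. This branch is a play in which $\bigcap_kP_k$ has at most one point, so the strategy is not winning.

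If the game is determined, then (i) therefore implies that $\Omega$ has a winning strategy. By Fact~\ref{f:frag}, we get (i)$\Rightarrow$(iv), and (iv) implies (ii) and (iii). Clearly (ii) implies (i). Finally, (iii) implies (i): apply it to a maximally monotone extension of the subdifferential of a given continuous convex function, and use Fact~\ref{f:basic}.
\end{proof}

Generic differentiability entered our argument twice: for the functions $\sigma_t$, to obtain (H2), and for the function $g$, to locate $\bar x$. In both places we used a sequence of dense open sets, and a merely dense set of points of differentiability would not have sufficed. The following question is therefore not answered here.

\begin{problem}
Let $X$ be a G\^ateaux differentiability space, and let $A\colon X\To X^*$ be maximally monotone with $\inte\dom A\neq\varnothing$. Must $A$ be single-valued at some point of $\inte\dom A$?
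\end{problem}

\end{document}
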